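\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}

\title{Settling into one $Z(3)$ minimum in hot lattice QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\it Does the hot quark gluon plasma really occupy a single $Z(3)$ minimum, around which one can expand?} Wiedemann argued from lattice data that it does above $400-500$ MeV, and that fluctuations between the minima dominate below. Here I prove that it does at sufficiently high temperature, in $SU(N)$ lattice gauge theory with dynamical quarks, at any fixed even temporal extent, in arbitrarily large volume and uniformly down to zero quark mass. The free energy equals the minimum of the one-loop potential up to a non-perturbatively bounded error, and domains of a wrong minimum are suppressed exponentially in their volume. At imaginary chemical potential, the system changes minimum through a first order transition, located exactly where Roberge and Weiss predicted it. For lower temperatures, an exact inequality limits how far averaging over center domains can reduce the Polyakov loop.
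\end{abstract}

\end{frontmatter}

\section{From one loop to simulations, from simulations to proofs}

The picture of hot QCD as a system with three competing minima goes back to the one-loop potential of the Wilson line \cite{GPY,Weiss}. Quarks favor the real minimum. Roberge and Weiss observed that an imaginary quark chemical potential $\mu=i\theta T$ shifts this preference, and they predicted a first order transition at $\theta=\pi/3$ \cite{RW}. Simulations with physical quark masses find this transition above $T_{\rm RW}=208(5)$ MeV \cite{Bonati}. Wiedemann \cite{Wiedemann} used the same picture to argue that matter at the LHC differs qualitatively from matter at RHIC. In his reading of the lattice data, fluctuations between minima suppress the Polyakov loop up to about $3\,T_c$. Only above this temperature does the system stay in one minimum and approach an ideal gas. Center domains have since entered heavy ion phenomenology \cite{ABM}, and the nature of the intermediate regime is still debated \cite{Glozman}.

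The loop expansion cannot establish this picture, since it assumes from the start that the field stays close to one background. Rigorous results are few. Borgs and Seiler proved deconfinement in pure lattice Yang-Mills theory at high temperature \cite{BS}. Tomboulis and Yaffe did so for $SU(2)$, where they also proved chiral symmetry restoration with massless quarks \cite{TY}. Chatterjee found the leading weak coupling term of the free energy of pure $U(N)$ theory at zero temperature \cite{Chatterjee}, and Brennecke evaluated the constant left open there \cite{Brennecke}. We know of no proof that the one-loop potential selects the state of QCD with dynamical quarks, and of no proof of the Roberge-Weiss transition.

In the following we prove both on the lattice. The Gaussian approximation in axially gauged boxes follows Ref.~\cite{Chatterjee}. Reflection positivity and chessboard estimates come from Refs.~\cite{OS,FILS}, and they were combined with a Peierls argument for hot gauge fields in Ref.~\cite{TY}. Their use to show that fluctuations select among degenerate ground states is due, for spin systems, to Ref.~\cite{BCK}. What has to be added is control of the dependence on the Wilson line, of the quark determinant near its zeros, and of the quark density.

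\section{Lattice QCD far above $T_c$}

Consider $SU(N)$ gauge fields, $N\ge2$, on a periodic $N_\tau\times N_s^3$ lattice of unit spacing. We take $N_\tau$ even and $N_s$ a power of two, and write $V=N_s^3$. As in simulations, high temperature at fixed $N_\tau$ means small bare coupling $g$. Let $L(\vec x)$ be the Wilson line around the time direction and $\|A\|^2=\Tr A^\dagger A$. With normalized Haar measure, define
\begin{equation}
Z=e^{V\Psi(\theta,J)}=\int dU\,e^{-S+\sum_{\vec x}J(L(\vec x))}\prod_f|\det M_f|^{n_f},
\qquad S=\frac1{g^2}\sum_p\|1-U_p\|^2 .
\end{equation}
Here $S$ is the Wilson action. The source $J$ is a real Lipschitz class function, which vanishes unless indicated. The $M_f$ are standard staggered or Wilson Dirac operators, antiperiodic in all directions, with temporal links multiplied by $e^{i\theta/N_\tau}$. There is at least one flavor. The bare masses lie in a fixed interval $-\frac12\le m_f\le\bar m$, and the powers $n_f>0$ are arbitrary, so that rooted $2+1$ flavor QCD is included.

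We call the theory {\it local} if each $n_f$ is an integer, even whenever $m_f<0$. The absolute values can then be dropped, since $\det M_f$ is real for any $U(N)$ links and non-negative for $m_f\ge0$.

For $\Omega\in SU(N)$ with eigenvalues $e^{i\phi_a}$, the one-loop potential per spatial site is
\begin{gather}
W_\theta(\Omega)=W_{\rm gl}(\Omega)-\sum_{f,a}u_f(\phi_a+\theta),\qquad
W_{\rm gl}(\Omega)=\sum_{a,b}v(\phi_a-\phi_b)-v(0),\\
v(\alpha)=\int\!\frac{d^3k}{(2\pi)^3}\sum_{k_0}\ln\hat k^2,\qquad
u_f(\alpha)=\frac{n_fs}2\int\!\frac{d^3k}{(2\pi)^3}\sum_{k_0}\ln\lambda_f,\nonumber\\
\hat k^2=\sum_\mu4\sin^2\frac{k_\mu}2,\qquad
\lambda_f=\sum_\mu\sin^2k_\mu+\Big[m_f+\omega\sum_\mu(1-\cos k_\mu)\Big]^2.\nonumber
\end{gather}
The $N_\tau$ frequencies are $k_0=(2\pi j+\alpha)/N_\tau$ in $v$ and $k_0=(2\pi j+\pi+\alpha)/N_\tau$ in $u_f$. Staggered quarks have $(\omega,s)=(0,1)$ and Wilson quarks have $(\omega,s)=(1,4)$. We abbreviate
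\[
\Delta W_\theta=W_\theta-\min W_\theta,\qquad \eps=g^{1/7},\qquad
\ell=\ln(1/g),\qquad \zeta=\kappa\,(\pi g^2)^{(N^2-1)/2},
\]
where $\kappa$ is the density of Haar measure at $A=0$ in the coordinates $U=e^{iA}$. Constants $C$ and $g_0$ depend only on $N$, the $n_f$, $\bar m$, and a bound on $|J|$ and on its Lipschitz constant.

\begin{theorem}
For $g\le g_0$, $N_\tau\le g^{-1/6}$, $N_s\ge1/g$ and all $\theta$,
\begin{equation}
\Big|\Psi(\theta,J)-3N_\tau\ln\zeta-\max_\Omega\,[J(\Omega)-W_\theta(\Omega)]\Big|\le CN_\tau\eps .
\label{free}
\end{equation}
At $J=0$,
\begin{equation}
\langle\Delta W_\theta(L(\vec x))\rangle\le CN_\tau\eps .
\label{conc}
\end{equation}
If the theory is local, then for every set $X$ of spatial sites
\begin{equation}
\Big\langle\exp\sum_{\vec x\in X}\Delta W_\theta(L(\vec x))\Big\rangle\le e^{CN_\tau\eps|X|}.
\label{dom}
\end{equation}
\end{theorem}

Let $\theta_c=\pi/N$ and $z=e^{-2\pi i/N}$. We shall see that $\Omega=1$ is the only global minimum of $W_\theta$ for $|\theta|<\theta_c$, that it is degenerate with $\Omega=z$ at $\theta_c$, and that $\rho=\partial_\theta W_{\theta}(1)|_{\theta_c}$ is positive. The error in (\ref{free}) still leaves room for a rapid crossover between the two minima. The next statement excludes this.

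\begin{theorem}
Let the theory be local, and fix $N_\tau$ and a small $\eta>0$. There is a $g_1>0$, independent of the masses, such that for every $g\le g_1$:

(i) At $\theta=\theta_c$, for all large $N_s$ and any two sites $\vec x,\vec y$, the Wilson lines $L(\vec x)$ and $L(\vec y)$ are both within $\eta$ of $1$, or both within $\eta$ of $z$, with probability at least $1-\eta$. The two cases are equally likely.

(ii) For each $|\theta|<\theta_c$ and all sufficiently large $N_s$,
\begin{equation}
\langle\|L(\vec x)-1\|\rangle\le\eta,\qquad
|\partial_\theta\Psi+\partial_\theta W_\theta(1)|\le\eta .
\label{select}
\end{equation}
\end{theorem}

Center transformations make $\Psi(\theta,0)$ periodic with period $2\pi/N$, and complex conjugation of the links makes it even. Hence, in infinite volume and at non-zero coupling, the imaginary quark density $\partial_\theta\Psi$ jumps at $\theta_c$ by at least $2(\rho-\eta)$. This is the Roberge-Weiss transition. We now turn to the proofs.

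\subsection{The minima of the one-loop potential}

Both $\hat k^2$ and $\lambda_f$ are sums of squares of smooth functions. Both are at least $\sum_{i=1}^3\sin^2k_i$, whose inverse is integrable in three dimensions. Thus $v$ and $u_f$ are $O(N_\tau)$, their first two derivatives are $O(1)$, and all of these are continuous in $\alpha$ and $m_f$. In particular, $W_\theta$ and $\partial_\theta W_\theta$ are Lipschitz functions of $\Omega$, and $\Delta W_\theta$ is bounded, uniformly in $N_\tau$.

As functions of $k_0$, the symbols $\hat k^2$ and $\lambda_f$ are positive multiples of $\cosh E-\cos k_0$, or of $\cosh^2E-\cos^2k_0$ for staggered quarks, with $E(\vec k)>0$ almost everywhere. We use
\[
\prod_{j=1}^{N_\tau}\Big(2\cosh E-2\cos\frac{2\pi j+\alpha}{N_\tau}\Big)=2\cosh N_\tau E-2\cos\alpha .
\]
It shows that, up to constants, $v$ is a positive superposition of functions $\ln(\xi-\cos\alpha)$ with $\xi>1$, and $u_f$ is one of functions $\ln(\xi+\cos\alpha)$. So $W_{\rm gl}$ is minimal exactly on the center. Also, $u_f$ decreases strictly in $|\alpha|\le\pi$, and $\rho=-N\sum_fu_f'(\theta_c)>0$.

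For $|\theta|\le\theta_c$, the quark term is minimized by $\Omega=1$ as well. To see this, represent $\phi_a+\theta$ by $\psi_a\in[-\pi,\pi]$. Since $\sum\psi_a=N\theta$ modulo $2\pi$, we have $\sum|\psi_a|\ge N|\theta|$. Reducing any $|\psi_a|$ increases $\prod_a(\xi+\cos\psi_a)$. It therefore suffices to maximize this product over $\psi_a\ge0$ with $\sum\psi_a=N|\theta|\le\pi$. Two unequal angles $y\pm d$ have $0<d\le y\le\pi/2$ and contribute
\[
\xi^2+2\xi\cos y\cos d+\cos^2y-\sin^2d ,
\]
which is strictly smaller than at $d=0$. So the maximum has all $\psi_a=|\theta|$, and $\Omega=1$ attains this value.

Since $\Omega=1$ minimizes both terms, every global minimum of $W_\theta$ is central. The monotonicity of $u_f$ then leaves only $1$ for $|\theta|<\theta_c$, and only $1$ and $z$ at $\theta_c$. By compactness, $\rho$ and the values of $\Delta W_\theta$ away from the minima have positive lower bounds at fixed $N_\tau$, uniformly in the masses.

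\subsection{The free energy}

Let $R$ be the power of two in $[g^{-1/6},2g^{-1/6})$. Cut the lattice into boxes $Q$ of spatial side $R$ and full temporal extent, so that $|Q|=N_\tau R^3\le R^4$. Surface terms of size $|Q|\ell/R$ are then $O(\eps|Q|)$. We first treat a single box and then bound $Z$ from both sides.

\paragraph{Gauge fixing}
In each time slice of $Q$, join every site to a fixed corner by the path which runs from the corner along directions $1,2,3$, in this order. Let $\mathcal T$ consist of these trees and the temporal loop through the corner. It has $|Q|$ links. A gauge transformation sets all of them to $1$, except for the last temporal link, which we call $\Omega$. Let $\bar U$ be the flat field which equals $\Omega$ on the last layer of temporal links and $1$ elsewhere. Write $U=e^{iA}\bar U$, with $A=0$ on $\mathcal T$. There remain $n=3|Q|(1-1/R)$ free links.

Let $S_Q$ be the action of the plaquettes inside $Q$. Its quadratic part is $S^0_Q=g^{-2}\sum_p\|(dA)_p\|^2$, where $A$ is periodic in time up to conjugation by $\Omega$. Every free link is connected to a parallel link of $\mathcal T$ by a ladder of at most $3R$ plaquettes, whose rails lie in the trees. By the triangle and Schwarz inequalities, each link therefore obeys both $\|A\|\le Cg(RS_Q)^{1/2}$ and $\|A\|\le Cg(RS_Q^0)^{1/2}$.

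Put $K=3N^2|Q|\ell$. If $S_Q\le K$ or $S_Q^0\le K$, then on all links
\[
\|A\|\le\delta=Cg^{7/12}\ell^{1/2}.
\]
In this case $\|1-U_p\|=\|(dA)_p\|+O(\delta^2)$. The square roots of the two actions thus differ by at most $C|Q|^{1/2}\delta^2/g$, and
\begin{equation}
|S_Q-S_Q^0|\le C|Q|\,g^{1/6}\ell^{3/2}\le C\eps|Q| .
\label{quad}
\end{equation}
The Haar density per link is $\kappa(1+O(\delta^2))$.

\paragraph{The Gaussian integral}
The integral of $\kappa^ne^{-S_Q^0}$ over all $A$ is $\zeta^n(\det H)^{-1/2}$, where $H$ is the restriction of $d^\dagger d$ to the free links. After complexification, $H$ splits into scalar problems $H_\alpha$, one for each eigenphase $\alpha$ of $\Omega$ in the adjoint representation.

Take $e^{i\alpha}\ne1$ first. The modes have $k_0=(2\pi j+\alpha)/N_\tau$ and $k_i=\pi j_i/R$ with $0\le j_i<R$. Let $\nu(\vec k)$ be the number of non-zero $k_i$, and let $\nabla$ be the gradient from sites to links. For each $k$ there is one site mode, on which $\nabla^\dagger\nabla=\hat k^2$. There are $1+\nu$ link modes. One of them is a gradient, and $d^\dagger d=\hat k^2$ on the other $\nu$.

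Orthonormal bases of the gradients and of their orthogonal complement together form a unitary matrix. Complementary minors of a unitary matrix have equal modulus. With $\nabla_{\mathcal T}$ denoting the rows of $\nabla$ on $\mathcal T$, and the prime omitting zero modes, this gives
\begin{equation}
\det H_\alpha={\det}'(d^\dagger d)\,\frac{|\det\nabla_{\mathcal T}|^2}{\det\nabla^\dagger\nabla}
=\prod_{\vec k\ne0}\prod_{k_0}(\hat k^2)^{\nu(\vec k)-1}.
\end{equation}
In the last step, removing the leaves of $\mathcal T$ one by one yields $|\det\nabla_{\mathcal T}|^2=|1-e^{i\alpha}|^2$, which cancels the modes with $\vec k=0$. By continuity, the result holds for all $\alpha$.

The function $\ln\hat k^2$ increases in each $k_i\in[0,\pi]$. It is $O(\ell)$ at all $\vec k\ne0$ of the grid, and on average over the cell at the origin. Moreover, $\nu=3$ except at $O(R^2)$ momenta. Comparing the sum with the integral thus gives $\ln\det H_\alpha=2R^3v(\alpha)+O(|Q|\ell/R)$. Up to a factor $e^{O(\eps|Q|)}$, the Gaussian integral is therefore
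\begin{equation}
I(\Omega)=\zeta^{3|Q|}\,e^{-R^3W_{\rm gl}(\Omega)}.
\end{equation}
The Gaussian mean of $S_Q^0$ is $n(N^2-1)/2\le K/2$, so at least half of the integral comes from $S_Q^0\le K$. Together with (\ref{quad}), we find at fixed $\Omega$
\begin{equation}
\int_{S_Q\le K}dU\,e^{-S_Q}\le I(\Omega)\,e^{C\eps|Q|},\qquad
\int_{S_Q^0\le K}dU\,e^{-S_Q}\ge I(\Omega)\,e^{-C\eps|Q|}.
\label{box}
\end{equation}

\paragraph{The upper bound}
Drop the plaquettes between boxes, and use $|\det M|\le e^{\Phi(M)/2}$ with
\[
\Phi(M)=\Tr\ln(M^\dagger M+R^{-2}).
\]
All our matrices have bounded norm. By interlacing of singular values, a perturbation of rank $q$ changes $\Phi$ by at most $Cq\ell$. By Weyl's inequality, a perturbation of operator norm $\delta$ changes it by at most $R\delta$ per dimension.

Deleting the hopping terms between boxes therefore costs $O(|Q|\ell/R)$ per box, and the bound on $Z$ factorizes. Where $S_Q\le K$, we may replace $U$ by $\bar U$ in $\Phi$ at a cost $O(R\delta|Q|)$. We may also replace $L(\vec x)$ by $\Omega$ in the source, at a cost $O(\delta|Q|)$. Both are $O(\eps|Q|)$.

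For the flat field, $\frac12\sum_fn_f\Phi$ in one box equals $R^3\sum_{f,a}u_f(\phi_a+\theta)+O(\eps|Q|)$. This follows by cutting into boxes, as before, an arbitrarily large torus which carries $\bar U$. The regulator is removed with $\int d^3k\,\ln(1+R^{-2}/\lambda_f)\le CR^{-2}$. By (\ref{box}), the region $S_Q\le K$ thus contributes at most
\[
\zeta^{3|Q|}\exp\big(R^3\max[J-W_\theta]+C\eps|Q|\big).
\]
The region $S_Q>K$ contributes at most $e^{-K+C|Q|}$, which is smaller for small $g$ because $\zeta\propto g^{N^2-1}$. This is the upper bound in (\ref{free}).

\paragraph{The lower bound}
Move a maximum of $J-W_\theta$ by $O(\eps)$ to a point $\Omega_*$ at which all $\phi_a+\theta$ differ from $\pi$, modulo $2\pi$, by at least $\eps$. In one box, consider the gauge fixed fields with $\|\Omega-\Omega_*\|\le g$ and $S_Q^0\le K$. By (\ref{box}), their weight under $e^{-S_Q}dU$ is at least $I(\Omega_*)e^{-C\eps|Q|}$.

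Divide $SU(N)$ into at most $Cg^{-(N^2-1)}$ cells of diameter at most $g$. The faces of $Q$ contain $O(|Q|/R)$ links. Hence some assignment of one cell to each face link retains a fraction $e^{-C|Q|\ell/R}$ of this weight. Call the resulting set of fields $\mathcal G$.

Now fill the lattice with successive mirror images of $Q$, of its gauge condition and of $\mathcal G$. The links set to $1$ form a forest, so this is a valid gauge fixing. Restrict the links between boxes to $\|U-1\|\le g$, which costs another factor $e^{-C|Q|\ell/R}$ per box. A plaquette between boxes consists of four such links, or of two such links and two face links in the same cell. Its action is therefore at most $16$.

All these fields lie link by link within $C\delta$ of the flat field with holonomy $\Omega_*$. In that field, the singular values of $M_f$ are at least $\min|\sin k_0|\ge\eps/(CR)$. They change by a relative amount $O(\delta R/\eps)=O(\eps)$. Replacing the spatial momentum sum by an integral changes $\ln|\det M_f|$ by $O(R/(\eps N_s))=O(\eps)$ per lattice site. The source is treated as before. Multiplying all factors gives
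\[
\Psi\ge3N_\tau\ln\zeta+J(\Omega_*)-W_\theta(\Omega_*)-CN_\tau\eps ,
\]
which completes the proof of (\ref{free}).

The maximum in (\ref{free}) has the same value for $J=\Delta W_\theta$ as for $J=0$. Hence
\begin{equation}
\Psi(\theta,\Delta W_\theta)-\Psi(\theta,0)\le CN_\tau\eps ,
\label{tilt}
\end{equation}
and Jensen's inequality gives (\ref{conc}).

\subsection{The weight of wrong domains}

From here on the theory is local. We need reflection positivity \cite{OS} in a spatial direction, with a phase $\theta$ that may depend on $\vec x$, and we recall why it holds. Cut the lattice into halves by two planes orthogonal to direction $1$, midway between sites. Gauge the crossing links to $1$. Let $U$ be the field on one half and $U'$ the mirror image of the field on the other, phases included. Crossing plaquettes give factors $\exp(-\|U-U'\|^2/g^2)$, which are positive definite kernels.

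Put the antiperiodic sign on the second plane. For staggered quarks, order the directions so that the staggered phase is trivial in direction $1$ and contains $(-1)^{x_1}$ in the others. For Wilson quarks, conjugate the second half by $\gamma_1$. In both cases
\[
M=\begin{pmatrix}M_+(U)&-P\\P'&M_+(U')^\dagger\end{pmatrix},
\]
where $P,P'\ge0$ are supported on the first and last layer of a half. On these layers $P=P'=\frac12$ for staggered quarks, while $P=\frac12(1\pm\gamma_1)$ and $P'=\frac12(1\mp\gamma_1)$ for Wilson quarks. With $Y=P'^{1/2}M_+^{-1}P^{1/2}$,
\[
\det M=\det M_+(U)\;\overline{\det M_+(U')}\;\det\big(1+Y(U')^\dagger Y(U)\big).
\]
By the Cauchy-Binet formula, the last factor is the sum of all minors of $Y(U)$ times the conjugates of the same minors of $Y(U')$. So $\det M$ is a positive semidefinite kernel, and by continuity this extends to singular $M_+$. Products of such kernels are again such kernels. The full weight therefore obeys a Schwarz inequality under reflection.

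The chessboard estimate \cite{FILS} states that a cyclically invariant function of an even number of arguments, which obeys this Schwarz inequality, is bounded by the geometric mean of its values on the homogeneous arrangements. We apply it in all three directions. Tile space by cubes $b$ whose side $B\le N_s/2$ is a power of two. Give each cube a phase $\theta_b$, and insert a gauge invariant function $F_b\ge0$ of its links, symmetric under its reflections. Then
\begin{equation}
Z[\{\theta_b,F_b\}]\le\prod_bZ[\theta_b,F_b\ \text{in every cube}]^{B^3/V}.
\label{chess}
\end{equation}
Taking $B=1$ and using (\ref{tilt}) gives (\ref{dom}). This completes the proof of Theorem~1.

At $\theta=0$, the theorem contains the high temperature picture of Ref.~\cite{Wiedemann}. By (\ref{conc}), $\langle\Tr L\rangle/N\to1$ as $g\to0$ at fixed $N_\tau$. By (\ref{dom}), the probability that $\Delta W_0(L)\ge w$ throughout a region $X$ of any shape is at most $e^{-(w-CN_\tau\eps)|X|}$. For orientation, the continuum value of $\Delta W_0$ at the complex minima of $SU(3)$ with $N_f$ massless flavors is $\frac{14\pi^2}{81}N_fT^3$. Finally, $\ln\zeta$ cancels in differences of the pressure $p=\Psi/N_\tau$. So $[p(T)-p(T/2)]/T^4$ equals its value for the ideal lattice gas of quarks and gluons, up to $O(N_\tau^4g^{1/7})$.

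\subsection{The Polyakov loop at $\theta=\pi/N$}

We now fix $N_\tau$ and let $C$ depend on it, but not on $\eta$ or $B$. Let $\mathcal N_+$ and $\mathcal N_-$ be the $\eta$-neighborhoods of $1$ and $z$. Choose $0<\gamma\le1$ such that, for all masses, $\Delta W_{\theta_c}\ge\gamma$ at distance $\eta/2$ or more from both minima.

Call a cube of side $B$ good if its Wilson lines all lie in $\mathcal N_+$ or all lie in $\mathcal N_-$. In a bad cube, at least one of the following holds:

(a) some temporal plaquette has $\|1-U_p\|\ge\eta'=\eta/(6BN_\tau)$;

(b) $\Delta W_{\theta_c}(L(\vec x))\ge\gamma$ at every site.

\noindent Indeed, if (b) fails, one Wilson line is within $\eta/2$ of a minimum. If (a) fails too, the distance to this central element changes by less than $N_\tau\eta'$ from site to site, and hence by less than $\eta/2$ across the cube.

By (\ref{free}), $Z\ge e^{-CV\ell}$. So the probability that all cubes of a tiling satisfy (a) is at most $\exp[-V\eta'^2/(B^3g^2)+CV\ell]$. By (\ref{tilt}), the probability that all satisfy (b) is at most $e^{-V(\gamma-C\eps)}$. It follows from (\ref{chess}) that $j$ given cubes of a tiling are all bad with probability at most $q^j$, where
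\[
q=e^{-\eta'^2/g^2+CB^3\ell}+e^{-B^3(\gamma-C\eps)}.
\]
We can make $q$ as small as we wish by taking first $B$ large and then $g$ small.

Consider the overlapping cubes obtained by translations in steps of $B/2$. They form eight tilings, so any $j$ of them are all bad with probability at most $q^{j/8}$. Neighboring good cubes overlap and thus belong to the same minimum.

Cut the periodic array of cubes open to a box. In a box of $\mathbb Z^3$, the boundary of a connected set with connected complement is connected if diagonal steps are allowed \cite{DP}. Hence two cubes which are not joined by a chain of good ones are separated by a set of bad cubes that is connected in this sense. We include the case that one of the two is itself bad. If the set has $j$ elements, it lies within $Cj$ steps of one of the two cubes, and there are at most $C^j$ such sets. The total probability is at most $\sum_{j\ge1}(Cq^{1/8})^j$, which is below $\eta$ for small $q$.

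Finally, conjugate all links and multiply the last layer of temporal links by $z$. This preserves the measure at $\theta_c$, maps $L\to zL^*$, and exchanges $\mathcal N_+$ with $\mathcal N_-$. This proves Theorem~2(i).

\subsection{The Polyakov loop in the range $|\theta|<\pi/N$}

It remains to show that an arbitrarily small displacement from $\theta_c$ selects one minimum. The difficulty is that $\Psi$ is not convex in $\theta$, and that $\partial_\theta\ln\det M$ is unbounded for light quarks. We avoid both problems by changing $\theta$ at a single site.

Let $|J|$ and its Lipschitz constant be at most $1$, and put $D=\partial_\theta W_\theta$. Let $G(t,t')$ be the factor by which $Z$ changes if, at one spatial site, we replace $\theta$ by $\theta+t$ and $J$ by $J+t'D$. By (\ref{chess}),
\begin{equation}
0\le G(t,t')\le\exp\big[\Psi(\theta+t,J+t'D)-\Psi(\theta,J)\big].
\label{one}
\end{equation}
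By (\ref{free}), this is bounded by $C$ for all real $t$ and $|t'|\le1$. The first two $t'$-derivatives are bounded too, since the integrand is non-negative and $D$ is bounded.

The phase at one site enters a bounded number of rows of each $M_f$. So $G$ and its $t'$-derivatives are trigonometric polynomials in $t/N_\tau$ of bounded degree. Bernstein's inequality bounds the derivative of such a polynomial by its degree times its maximum. All derivatives of $G$ up to second order are therefore bounded, independently of volume and masses.

We have $G(0,0)=1$. By translation invariance, the two first derivatives at the origin are $\partial_\theta\Psi$ and $\langle D(L)\rangle$. Setting $t'=0$ in (\ref{one}) gives, for $|t|\le1/C$,
\begin{equation}
\Psi(\theta+t,J)-\Psi(\theta,J)\ge t\,\partial_\theta\Psi(\theta,J)-Ct^2 .
\label{semi}
\end{equation}
Next set $t'=t$. Since $tD-W_{\theta+t}=-W_\theta+O(t^2)$, Eqs.~(\ref{free}) and (\ref{one}) give $G(t,t)\le1+C(t^2+\eps)$. Comparison with the Taylor expansion at $t=\pm\sqrt\eps$ yields
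\begin{equation}
\big|\partial_\theta\Psi(\theta,J)+\langle\partial_\theta W_\theta(L)\rangle_{\theta,J}\big|\le C\sqrt\eps .
\label{dens}
\end{equation}
In words, the quark density is that of free quarks in the local Wilson line, even where phases coexist.

Take $g$ so small that $\sqrt\eps\le\eta\gamma$. We select one phase at $\theta_c$ by Griffiths' argument \cite{Griffiths}. Let $\sigma(\Omega)=\chi(\|\Omega-1\|)-\chi(\|\Omega-z\|)$, where $\chi$ equals $1$ on $[0,\eta]$, falls linearly to $0$ at $2\eta$, and vanishes beyond. By Theorem~2(i), the volume average $\bar\sigma$ of $\sigma(L)$ has $\langle\bar\sigma^2\rangle\ge1-2\eta$. Its distribution is symmetric, so $\bar\sigma\ge1-4\eta$ with probability at least $1/4$. Hence
\[
\Psi(\theta_c,h\sigma)-\Psi(\theta_c,0)\ge h(1-4\eta)-V^{-1}\ln4 .
\]
Choose $h=V^{-1/2}$. For large $V$, convexity in $h$ gives $\langle\sigma\rangle_{\theta_c,h\sigma}\ge1-5\eta$, and thus $\langle\|L-1\|\rangle_{\theta_c,h\sigma}\le C\eta$. By (\ref{dens}), $\partial_\theta\Psi(\theta_c,h\sigma)\le-\rho+C\eta$.

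Now fix $\theta=\theta_c-t$ with $0<t\le\eta\gamma$. Two applications of (\ref{semi}) give
\begin{align*}
\Psi(\theta,h\sigma)-\Psi(\theta_c,h\sigma)&\ge t(\rho-C\eta),\\
\Psi(\theta_c,0)-\Psi(\theta,0)&\ge t\,\partial_\theta\Psi(\theta,0)-Ct^2 .
\end{align*}
The left hand sides add up to at most $2h$, which vanishes as $V\to\infty$. For large $V$ we conclude that $\partial_\theta\Psi(\theta,0)\le-\rho+C\eta$. By (\ref{dens}), $\langle D(L)\rangle_{\theta,0}\ge\rho-C\eta$.

On the other hand, (\ref{conc}) gives $\langle\Delta W_{\theta_c}(L)\rangle_{\theta,0}\le C(\eps+t)\le C\eta\gamma$. So $L$ lies outside $\mathcal N_+\cup\mathcal N_-$ with probability at most $C\eta$. Since $u_f'$ is odd, $D=\pm\rho+O(\eta)$ on $\mathcal N_\pm$. The lower bound on $\langle D\rangle$ therefore forces $L\in\mathcal N_+$ with probability at least $1-C\eta$.

For $0\le\theta\le\theta_c-\eta\gamma$, the same conclusion follows for small $g$ directly from (\ref{conc}), because $\Delta W_\theta$ then has a uniform positive lower bound outside $\mathcal N_+$. Negative $\theta$ follow by complex conjugation. Together with (\ref{dens}), this gives (\ref{select}) with $C\eta$ in place of $\eta$. Renaming $\eta$ completes the proof of Theorem~2.

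\subsection{Center domains in the neighborhood of $T_c$?}

The other half of the picture in Ref.~\cite{Wiedemann} attributes the small Polyakov loop below $3\,T_c$ to an average over minima. Reflection positivity gives a test of this which holds at any coupling. Let $\vec x$ and $\vec x'$ be mirror images at distance $r$, and define
\[
1+c(r)=\frac{\langle\Tr L(\vec x)\,\Tr L^\dagger(\vec x')\rangle}{|\langle\Tr L\rangle|^2}.
\]
The self-energies cancel in this ratio, so it does not depend on how the Polyakov loop is renormalized.

\begin{theorem}
In a local theory, classify the configurations by any gauge invariant rule which uses only the half lattice not containing $\vec x$. Let class $j$ have probability $p_j$, and let $y_j\langle\Tr L\rangle$ be the mean of $\Tr L(\vec x)$ in this class, where $\langle\Tr L\rangle\ne0$. Then
\begin{equation}
\sum_jp_j\,|y_j-1|^2\le c(r).
\label{test}
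\end{equation}
\end{theorem}

To prove this, let $\Xi$ be the function which equals $y_j\langle\Tr L\rangle$ on class $j$, and let $\Xi'$ be its mirror image. Then $\langle|\Xi|^2\rangle=\langle\Tr L(\vec x)\,\Xi^*\rangle$. The reflection Schwarz inequality gives
\[
\langle|\Xi|^2\rangle^2\le\langle\Tr L(\vec x)\,\Tr L^\dagger(\vec x')\rangle\,\langle\Xi'\,\Xi^*\rangle ,
\]
and the ordinary one gives $\langle\Xi'\,\Xi^*\rangle\le\langle|\Xi|^2\rangle$. So $\sum p_j|y_j|^2\le1+c$. Since $\sum p_jy_j=1$, Eq.~(\ref{test}) follows.

Any prescription that identifies center domains from the field beyond the plane defines such classes. Averaging over them reduces the modulus of the Polyakov loop at distance $r/2$ by at most a factor $\sqrt{1+c(r)}$. To explain a reduction by one half in this way, one needs $c(r)\ge3$. Moreover, the classes in which the phase of the loop is rotated by $\pi/3$ or more have total probability at most $\frac43c(r)$.

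The ratio $1+c(r)$ has been measured in $2+1$ flavor QCD \cite{TUM}. For orientation only, its leading order form is $c=\alpha_s^2e^{-2m_Dr}/(3rT)^2$. This is about $0.01$ for $\alpha_s=0.4$, $m_D=2T$ and $rT=1/2$. Wherever the measured value is of this size, domains that persist over a distance $1/(4T)$ change the Polyakov loop by less than one percent. Fluctuations on shorter scales are not constrained by this value.

\section{Summary}

We have proved that lattice QCD with dynamical quarks occupies the real $Z(3)$ minimum at sufficiently high temperature, and that its free energy approaches that of the ideal gas built on this minimum. This holds in arbitrarily large volume, uniformly in the quark masses, and also for rooted staggered quarks. For local quark actions, wrong domains are suppressed at least at the one-loop rate, up to a vanishing correction. For these actions the Roberge-Weiss transition exists, is of first order, and lies exactly at $\theta=\pi/N$. The stable minimum which Ref.~\cite{Wiedemann} inferred from data, and which quasi-particle descriptions require, is thus a consequence of the lattice action.

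These results have definite limits. We have not estimated the thresholds $g_0$ and $g_1$, and the proof would put them far below simulated couplings. For pure gauge theory, Ref.~\cite{BS} reaches its weaker conclusion in a much wider range of couplings. Our bound on the pressure allows $N_\tau\to\infty$ only if $N_\tau^4g^{1/7}\to0$, which is a continuum limit at infinite temperature. We have therefore not shown that the single minimum regime begins at $400-500$ MeV. At such temperatures only Eq.~(\ref{test}) applies, and it makes the role of center domains testable with a known lattice observable.

\end{document}
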